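\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\bf An exact reduction for logarithmic Schr\"odinger equations with potentials unbounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation
\[
-\ep^2\Delta v+V(x)v=v\log v^2\quad\text{in }\R^N,\qquad N\ge1,
\]
assuming only that $V(x)+|x|^2$ is convex. For every $\ep\in(0,\frac12]$ we construct a function on $\R^N$ whose critical points are in one-to-one correspondence with a class of strongly log-concave bound states. For $\ep<\frac12$ the correspondence preserves the nullity and shifts the Morse index by one, and an optimal spectral gap separates these solutions from all other positive bound states. The class contains every ground state. As a consequence, a positive bound state exists whenever $V$ has a limit in $[-\infty,+\infty]$ at infinity. The threshold $\frac12$ is optimal in every dimension.
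\end{abstract}

\section{Introduction and main results}

This paper concerns the positive solutions of
\begin{equation}\label{eq}
-\ep^2\Delta v+V(x)v=v\log v^2\quad\text{in }\R^N,
\end{equation}
where $N\ge1$ and $\ep>0$. They are the profiles of standing waves in the logarithmic wave mechanics of \cite{BM}. By a \emph{bound state} we mean a positive solution in $C^2(\R^N)\cap H^1(\R^N)$. For constant $V$ every bound state is a Gaussian; see \cite{DMS,LSZ,Tr} for uniqueness results. Potentials bounded from below are treated by variational methods in \cite{AJ,JS,TZ}.

C.~Zhang and X.~Zhang \cite{ZZ} discovered that a lower bound on $V$ is not needed. If $V\ge-C(1+|x|^2)$ and $\ep$ is small, they find bound states concentrating at local minima and at other topologically nontrivial critical points of $V$. Their guiding example is
\begin{equation}\label{model}
-\ep^2\Delta v-|x|^2v=v\log v^2 .
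\end{equation}
For $\ep\le\frac12$ it has the solutions
\begin{equation}\label{gauss}
\exp\Big\{\frac\alpha2\big(N-\ep^{-2}|x|^2\big)\Big\},\qquad \alpha\in\{a,1-a\},\qquad a:=\frac{1+\sqrt{1-4\ep^2}}2 .
\end{equation}
The first appears in \cite{ZZ}. The pair was studied by Carles and Su \cite{CS}, who also showed that \eqref{model} has no ground state. The problem raised in \cite{ZZ} is to find general conditions on $V$, covering \eqref{model}, under which \eqref{eq} is solvable.

The answer given there holds for $\ep$ below a threshold that comes from a compactness argument. This is typical of the semiclassical theory begun by Floer and Weinstein \cite{FW} for power nonlinearities; see \cite{ABC,DF,Gr}. In that theory the equation can be reduced to a problem in $\R^N$, but only for small $\ep$ and only near a given approximate solution. For a prescribed $\ep$ and a potential unbounded below at infinity, the existence results we know of concern quadratic potentials, or radial ones such as $\alpha\log|x|$ with $\alpha>1-N$ \cite{ZL}.

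We show that \eqref{eq} admits an exact and global reduction to $\R^N$, valid on the whole range of $\ep$ for which \eqref{model} has a positive solution. Our assumption is
\begin{enumerate}
\item[(V)] $V:\R^N\to\R$, and $V(x)+|x|^2$ is convex.
\end{enumerate}
If instead $V+\kappa|x|^2$ is convex for some $\kappa>0$, a dilation reduces the problem to (V) with $\ep\sqrt\kappa$ in place of $\ep$.

For $0<\ep\le\frac12$ and $a$ as in \eqref{gauss}, call a bound state $v$ \emph{principal} if
\[
-\ep^2D^2\log v\ge aI\quad\text{in }\R^N .
\]
Such a function has a single critical point $x_v$, and $v(x)\le v(x_v)e^{-a|x-x_v|^2/(2\ep^2)}$. Its \emph{centre} is $\xi(v)=\int xv^2/\int v^2$. The Morse index and the nullity of a bound state $v$ are those of the Friedrichs extension of
\[
L_v=-\ep^2\Delta+V-\log v^2-2 .
\]
Our first result is the reduction.

\begin{theorem}\label{th1}
Assume (V) and $0<\ep\le\frac12$. There is a function $\Theta_\ep\in C^1(\R^N)$, given by \eqref{m} and \eqref{Theta}, with the following properties.
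\begin{itemize}
\item[(i)] The map $v\mapsto\xi(v)$ is a bijection from the principal bound states of \eqref{eq} onto the critical points of $\Theta_\ep$, and
$\int v^2=(e\sqrt\pi\,\ep)^Ne^{\Theta_\ep(\xi(v))}$.
\item[(ii)] The function $\Theta_\ep(\xi)+a^{-1}|\xi|^2$ is convex, and
\[
V(\xi)-N\ep^2\le\Theta_\ep(\xi)\le\pi^{-N/2}\int V(\xi+\ep x)e^{-|x|^2}dx .
\]
As $\ep\to0$, $\Theta_\ep\to V$ locally uniformly, and in $C^1_{loc}$ if $V\in C^1$.
\item[(iii)] If $\ep<\frac12$, then $\Theta_\ep$ is twice differentiable. A principal bound state $v$ has the same nullity as $D^2\Theta_\ep(\xi(v))$, and its Morse index is one plus the number of negative eigenvalues of this matrix.
\end{itemize}
\end{theorem}

It remains to decide which bound states are principal. The lowest eigenvalue of $L_v$ is always $-2$, with eigenfunction $v$. Let $\lambda_2(v)$ be the bottom of the spectrum of $L_v$ on the orthogonal complement of $v$.

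\begin{theorem}\label{th2}
Assume (V) and $0<\ep\le\frac12$. Let $v$ be any bound state of \eqref{eq}.
\begin{itemize}
\item[(i)] If $v$ is principal, then $\lambda_2(v)\ge-1+\sqrt{1-4\ep^2}$.
\item[(ii)] If $v$ is not principal, then $\lambda_2(v)\le-1-\sqrt{1-4\ep^2}$.
\end{itemize}
\end{theorem}

The two solutions \eqref{gauss} attain the two bounds. No bound on the energy of $v$ is assumed. For $\ep<\frac12$, Theorems \ref{th1} and \ref{th2} thus classify all bound states with $\lambda_2(v)\ge-1$. In particular, every bound state of Morse index one is strongly log-concave and is determined by its centre, although $V$ may have many wells. The single-peak solutions of \cite{ZZ} are also principal for small $\ep$, however degenerate the critical point of $V$ may be (Corollary \ref{peak}).

Questions of existence and multiplicity now become questions about a function on $\R^N$. We record some answers. A \emph{ground state} is a bound state which, after rescaling and normalization, minimizes the energy \eqref{E} on the unit sphere of $L^2$.

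\begin{theorem}\label{th3}
Assume (V) and $0<\ep\le\frac12$.
\begin{itemize}
\item[(i)] If $\lim_{|x|\to\infty}V(x)$ exists in $[-\infty,+\infty]$, then \eqref{eq} has a principal bound state.
\item[(ii)] If $V$ is strictly concave and tends to $-\infty$, there is exactly one.
\item[(iii)] If $V$ is $\mathbb Z^N$-periodic, there are at least $N+1$ of them modulo $\mathbb Z^N$.
\item[(iv)] Let $\nabla V$ be Lipschitz with constant $M$. If $\Omega$ is bounded and open, $|\nabla V|>M\sqrt N\ep$ on $\partial\Omega$ and $\deg(\nabla V,\Omega,0)\ne0$, there is one with centre in $\Omega$.
\item[(v)] Let $V$ be bounded below. The ground states are exactly the principal bound states whose centres minimize $\Theta_\ep$. Thus a ground state exists if and only if $\Theta_\ep$ attains its infimum.
\end{itemize}
\end{theorem}

Part (i) needs neither symmetry nor a rate of convergence. For the role of such rates in the power case at fixed $\ep$, see \cite{BaL,DWY}. The range of $\ep$ cannot be enlarged.

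\begin{theorem}\label{th4}
Let $V$ be continuous, with $\limsup_{|x|\to\infty}V(x)|x|^{-2}<-1/(4\ep^2)$. Then \eqref{eq} has no positive solution, decaying or not. Consequently, if (V) holds and $V(x)|x|^{-2}\to-1$, then \eqref{eq} has a bound state if and only if $\ep\le\frac12$.
\end{theorem}

\begin{remark}
Condition (V) is stronger than the growth condition of \cite{ZZ}, so our results do not contain the existence theorems proved there for rough potentials. We also do not describe the non-principal bound states, such as those with several peaks.
\end{remark}

The main difficulty is that the energy can be unbounded below even when the mass and the centre are fixed, since a function can split into pieces which move off in opposite directions. In \cite{ZZ} the effect of infinity is removed by a penalization, which disappears only for small $\ep$. We instead minimize among strongly log-concave functions with a given centre. The proof then has three steps.
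\begin{itemize}
\item The concavity constraint produces no multiplier. By a theorem of Brascamp and Lieb \cite{BL}, it is preserved by an iteration which lowers the energy. This uses the relation $a(1-a)=\ep^2$.
\item The constrained solution is unique. The Bakry--\'Emery inequality \cite{BE} would give this only for $a\ge1$. We show that its constant improves by a factor of two between strongly log-concave measures with the same centre (Lemma \ref{lsi}). This is exactly enough for $a\ge\frac12$.
\item An arbitrary bound state is compared with the whole family of constrained solutions. A degree argument selects the member to which a Bochner identity and the spectral gap can be applied.
\end{itemize}
For a Gaussian reference measure, the improvement in the second step is due to Fathi, Indrei and Ledoux \cite{FIL}. Our proof combines the transport method of \cite{Co} with a coupling by two Caffarelli contractions, a device used by Aishwarya and Li \cite{AL} for Brunn--Minkowski inequalities. A log-concave solution of the logarithmic equation without potential, on a convex domain, was obtained in \cite{GMS} by a different method.

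Section \ref{s2} solves the constrained problem. Theorems \ref{th1} and \ref{th2} are proved in Sections \ref{s3} and \ref{s4}, and Theorems \ref{th3} and \ref{th4} in Section \ref{s5}.

\begin{notation}
Integrals are over $\R^N$, and $|\cdot|_2$ is the norm of $L^2(\R^N)$. We write $B_R=B(0,R)$ and $s^\pm=\max\{\pm s,0\}$. For a matrix, $\|\cdot\|$ is the Hilbert--Schmidt norm. We fix cut-off functions $\chi_k\in C_0^\infty(\R^N)$ with $0\le\chi_k\uparrow1$ and $\sup|\nabla\chi_k|\to0$. Finally, $c_N=N+\frac N2\log\pi$.
\end{notation}

\section{Constrained problem and preliminaries}\label{s2}

In Sections \ref{s2}--\ref{s4} we assume (V) and $0<\ep\le\frac12$, so that $\frac12\le a<1$. Put $W(x)=V(\ep x)$. Then
\begin{equation}\label{W}
W(x)+a(1-a)|x|^2\quad\text{is convex}.
\end{equation}
Hence $W$ is locally Lipschitz and $W^-\le C(1+|x|^2)$. We work in the Hilbert space
\[
H=\Big\{u\in H^1(\R^N):\int(W^++|x|^2)u^2<\infty\Big\}.
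\]
It contains $C_0^\infty(\R^N)$ as a dense subspace, and it embeds compactly in $L^q(\R^N)$ for all $q$ near $2$. The energy
\begin{equation}\label{E}
E(u)=\int|\nabla u|^2+Wu^2-u^2\log u^2
\end{equation}
is therefore finite on $H$. If $u\in H$ and $|u|_2=1$, the logarithmic Sobolev inequality \cite[Theorem 8.14]{LL} and Jensen's inequality give, for $t>0$ and $z\in\R^N$,
\begin{align}
\int u^2\log u^2&\le t\int|\nabla u|^2-\frac N2\log t-c_N,\label{elsi}\\
-\int u^2\log u^2&\le\int|x-z|^2u^2+\frac N2\log\pi.\label{gibbs}
\end{align}
Define
\begin{align*}
\K&=\{u=e^{-w}\in H:\ |u|_2=1,\ w\in C^2(\R^N),\ D^2w\ge aI\},\\
\K_z&=\Big\{u\in\K:\int xu^2=z\Big\},
\end{align*}
and
\begin{equation}\label{m}
m(z)=\inf_{u\in\K_z}E(u).
\end{equation}
The equation attached to this problem is
\begin{equation}\label{ceq}
-\Delta u+(W-\ell)u=u\log u^2,\qquad\ell:\R^N\to\R\ \text{affine}.
\end{equation}
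By \cite[Theorem 4.1]{BL}, each $u\in\K$ satisfies the Poincar\'e inequality
\begin{equation}\label{poin}
\int|\nabla g|^2u^2\ge2a\Big(\int g^2u^2-\Big(\int gu^2\Big)^2\Big),\qquad g\in H^1(u^2dx).
\end{equation}

\begin{lemma}\label{basic}
Let $u=e^{-w}\in\K_z$, and let $y$ be the minimum point of $w$. Then
\begin{itemize}
\item[(i)] $|y-z|^2\le N$, $\int|x-z|^2u^2\le N$ and $\int|x-z|^4u^2\le N^2+4N$;
\item[(ii)] $2w(x)\le c_N+4|x-z|^2+\frac14|\nabla w(x)|^2$ for all $x$;
\item[(iii)] $E(u)\ge\frac12\int|\nabla u|^2+\int W^+u^2-C(1+|z|^2)$, with $C$ independent of $u$ and $z$;
\item[(iv)] $E(u)-c_N\ge\int Wu^2\ge W(z)-N\ep^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Integration by parts gives
\[
N=2\int(x-y)\cdot\nabla w\,u^2\ge\int|x-y|^2u^2=|y-z|^2+\int|x-z|^2u^2 .
\]
The last bound in (i) then follows from \eqref{poin} with $g=|x-z|^2$. By Jensen's inequality and \eqref{gibbs}, $2w(z)\le\int2wu^2\le c_N$. Since $w(x)\le w(z)+(x-z)\cdot\nabla w(x)$, we get (ii). Part (iii) follows from (i) and \eqref{elsi} with $t=\frac12$. For (iv), use \eqref{elsi} with $t=1$ and Jensen's inequality for the convex function \eqref{W}.
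\end{proof}

We use the following result of Brascamp and Lieb \cite[Theorem 6.1]{BL}. If $Q:\R^N\to\R$ and $Q-a^2|x|^2$ is convex, then the positive first eigenfunction $\phi$ of $-\Delta+Q$ is such that $\phi\,e^{a|x|^2/2}$ is log-concave. Here $Q$ is locally Lipschitz, so $\phi\in C^2$, and $\int|Q|\phi^2<\infty$. This gives the next lemma.

\begin{lemma}\label{bl}
If $Q-a^2|x|^2$ is convex and $W^+\le C(1+|Q|)$, then the normalized positive first eigenfunction of $-\Delta+Q$ belongs to $\K$.
\end{lemma}

Every locally bounded function has a radial convex majorant. Taking $Q=|x-z|^2+P(x-z)$, with $P$ such a majorant of $W^+(z+\cdot)$, we see that $\K_z\ne\emptyset$.

The next inequality is the key to uniqueness. The choice $\theta=a$ gives the Bakry--\'Emery inequality, and the choice $\theta=2a$, $z_0=z_1$ gives the improvement by a factor of two.

\begin{lemma}\label{lsi}
Let $u_i=e^{-w_i}\in\K_{z_i}$ for $i=0,1$, and suppose that $u_1\nabla w_0\in L^2$. Put $h=w_0-w_1$. Then, for $0<\theta\le2a$,
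\[
2\int hu_1^2\le\frac1\theta\int|\nabla h|^2u_1^2+(\theta-a)|z_1-z_0|^2 .
\]
Equality is possible only if $u_1$ is a translate of $u_0$.
\end{lemma}

\begin{proof}
By Lemma \ref{basic} (ii), $hu_1^2$ is integrable. Let $\gamma$ be the standard Gaussian measure, and let $S_i$ be the Brenier map from $\gamma$ to $u_i^2dx$. The densities are positive and locally Lipschitz, so $S_i$ is a $C^1$ diffeomorphism of $\R^N$ \cite{CF}. Since $D^2(2w_i)\ge2aI$, Caffarelli's contraction theorem \cite{Ca} shows that the symmetric matrices $A_i=DS_i$ satisfy
\[
0<A_i\le(2a)^{-1/2}I .
\]
The Jacobian equations give $2w_0(S_0)-\log\det A_0=2w_1(S_1)-\log\det A_1$. Hence
\begin{equation}\label{l1}
2h(S_1)=2w_0(S_1)-2w_0(S_0)+\log\det A_0-\log\det A_1 .
\end{equation}
Put $Z=S_1-S_0$. Convexity of $w_0$ gives
\begin{equation}\label{l2}
2w_0(S_1)-2w_0(S_0)\le2\nabla w_0(S_1)\cdot Z-a|Z|^2 .
\end{equation}
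Let $f(t)=-\log\det A_t$, where $A_t=(1-t)A_0+tA_1$. Diagonalizing $A_t$, we find
\[
f''(t)=\tr\big((A_t^{-1}DZ)^2\big)\ge2a\|DZ\|^2 .
\]
Also $f''(t)=\sum_j\sigma_j^2(1+t\sigma_j)^{-2}$, where the $\sigma_j$ are the eigenvalues of $A_0^{-1/2}DZA_0^{-1/2}$. So $f''$ is not constant unless $DZ=0$. Taylor's formula at $t=1$ yields
\begin{equation}\label{l3}
\log\det A_0-\log\det A_1\le\tr(A_0A_1^{-1})-N-a\|DZ\|^2,
\end{equation}
with strict inequality wherever $DZ\ne0$.

The $C^1$ field $R=S_0\circ S_1^{-1}$ satisfies $Ru_1\in L^2$ and $(\operatorname{div}R)(S_1)=\tr(A_0A_1^{-1})>0$. We integrate by parts against $\chi_ku_1^2$ and use monotone convergence. This gives
\[
\int\big(\tr(A_0A_1^{-1})-N\big)d\gamma=2\int(R-x)\cdot\nabla w_1\,u_1^2=-2\int\nabla w_1(S_1)\cdot Z\,d\gamma .
\]
Since $\int Z\,d\gamma=z_1-z_0$, the Gaussian Poincar\'e inequality reads
\[
\int\|DZ\|^2d\gamma\ge\int|Z|^2d\gamma-|z_1-z_0|^2 .
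\]
Integrating \eqref{l1}--\eqref{l3}, we obtain
\[
2\int hu_1^2\le2\int\nabla h(S_1)\cdot Z\,d\gamma-2a\int|Z|^2d\gamma+a|z_1-z_0|^2 .
\]
Now use $2\nabla h\cdot Z\le\theta^{-1}|\nabla h|^2+\theta|Z|^2$ and $\int|Z|^2d\gamma\ge|z_1-z_0|^2$. Equality forces $DZ\equiv0$, and then $u_1$ is a translate of $u_0$.
\end{proof}

We shall use Picone's identity repeatedly. If $u=e^{-w}\in C^1$ is a weak solution of $-\Delta u+Qu=0$, with $Q$ continuous, then for $\phi\in C_0^1(\R^N)$
\begin{equation}\label{picone}
\int|\nabla\phi+\phi\nabla w|^2=\int|\nabla\phi|^2+Q\phi^2 .
\end{equation}
In particular,
\begin{equation}\label{picone2}
\frac12\int\phi^2|\nabla w|^2\le\int2|\nabla\phi|^2+Q\phi^2 .
\end{equation}
We also recall that a convex function $w$ satisfies
\begin{equation}\label{cvx}
\sup_{B_R}|\nabla w|\le C_R\|\nabla w\|_{L^2(B_{2R})}.
\end{equation}

\begin{lemma}\label{comp}
Let $u=e^{-w}\in\K_z$ solve \eqref{ceq}. Then $\ell(z)=E(u)$ and
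\begin{equation}\label{grad}
\frac14\int\phi^2|\nabla w|^2\le\int2|\nabla\phi|^2+\big(W-\ell+c_N+4|x-z|^2\big)\phi^2,\qquad\phi\in H .
\end{equation}
Moreover, for $u_1\in\K_{z_1}$ and $0<\theta\le2a$,
\begin{equation}\label{key}
E(u_1)-\ell(z_1)\ge\Big(1-\frac1\theta\Big)\int\Big|\nabla\frac{u_1}u\Big|^2u^2-(\theta-a)|z_1-z|^2,
\end{equation}
with equality only if $u_1$ is a translate of $u$.
\end{lemma}

\begin{proof}
Here $Q=W-\ell+2w$. For $\phi\in C_0^\infty$, \eqref{grad} follows from \eqref{picone2} and Lemma \ref{basic} (ii). It extends to $H$ by density. Since $|w|\le C(1+|x|^2+|\nabla w|^2)$, the identity \eqref{picone} extends to $H$ as well. With $\phi=u_1$ and $h=\log(u_1/u)$ it becomes
\[
\int|\nabla h|^2u_1^2=E(u_1)-\ell(z_1)+2\int hu_1^2 .
\]
The choice $u_1=u$ gives $\ell(z)=E(u)$, and Lemma \ref{lsi} gives \eqref{key}.
\end{proof}

\begin{proposition}\label{family}
For each $z\in\R^N$, equation \eqref{ceq} has exactly one solution $(u_z,\ell_z)$ with $u_z=e^{-w_z}\in\K_z$. The function $u_z$ is the unique minimizer in \eqref{m}. The maps $z\mapsto\ell_z$ and $z\mapsto w_z\in C^1_{loc}(\R^N)$ are continuous. Moreover, $m\in C^1(\R^N)$,
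\begin{equation}\label{tangent}
\ell_z(y)=m(z)+\nabla m(z)\cdot(y-z)\le m(y)+(1-a)|y-z|^2,
\end{equation}
and $m(z)+(1-a)|z|^2$ is convex.
\end{proposition}

\begin{proof}
\emph{Step 1: an iteration.} Start from any $u_0\in\K_z$, and suppose that $u_n=e^{-w_n}\in\K_z$ is given. For $b\in\R^N$ put $Q_b=W+2w_n-b\cdot x$. By \eqref{W}, $Q_b-a^2|x|^2$ is convex, and clearly $W\le Q_b+C$. Let $\Lambda(b)$ be the first eigenvalue of $-\Delta+Q_b$. Its normalized positive eigenfunction $\phi_b$ lies in $\K$ by Lemma \ref{bl}.

The eigenvalue is simple and isolated, so $\Lambda$ is differentiable and $\nabla\Lambda(b)=-\int x\phi_b^2$. A fixed radial test function translated to $z+b/|b|$ shows that $\Lambda(b)+b\cdot z\le C-|b|$. Hence $\Lambda(b)+b\cdot z$ has a maximum point $b_n$, and $u_{n+1}:=\phi_{b_n}$ belongs to $\K_z$. With $\ell_n(x)=\Lambda(b_n)+b_n\cdot x$ we have
\begin{equation}\label{iter}
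-\Delta u_{n+1}+(W+2w_n-\ell_n)u_{n+1}=0 .
\end{equation}
Using $u_n$ as a trial function for $\Lambda(b_n)$, we get
\[
E(u_n)\ge\ell_n(z)=E(u_{n+1})+2\int u_{n+1}^2\log\frac{u_{n+1}}{u_n}\ge E(u_{n+1})+|u_{n+1}-u_n|_2^2 .
\]
The last step uses $\log s\ge1-1/s$. By Lemma \ref{basic}, it follows that $\ell_n(z)$ is bounded, $u_n$ is bounded in $H$, and $|u_{n+1}-u_n|_2\to0$.

\emph{Step 2: passage to the limit.} Let $\phi\in C_0^\infty$ be radial about $z$, so that $\int\ell_n\phi^2=\ell_n(z)|\phi|_2^2$. By \eqref{iter}, \eqref{picone2} and Lemma \ref{basic} (ii),
\[
\int\phi^2|\nabla w_{n+1}|^2\le C_\phi+\frac12\int\phi^2|\nabla w_n|^2 .
\]
So $\nabla w_n$ is bounded in $L^2_{loc}$, and hence locally uniformly by \eqref{cvx}. The functions $u_n^2$ have mass one, and at least half of it lies in a fixed ball. Thus $w_n$ is locally bounded. Next, \eqref{picone} with translates of $\phi$ shows that $\ell_n\le C$ on $B(z,1)$. Since $\ell_n(z)$ is bounded, so is $b_n$.

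Along a subsequence, $w_n\to w$ locally uniformly and $\ell_n\to\ell$. The function $w-\frac a2|x|^2$ is convex, and $u=e^{-w}$ belongs to $H$. By Lemma \ref{basic} (i), $|u|_2=1$ and $\int xu^2=z$. Passing to the limit in \eqref{iter}, we see that $u$ solves \eqref{ceq} in distributions. By Schauder theory $u\in C^{2,\alpha}_{loc}$ for $0<\alpha<1$. So $u\in\K_z$.

\emph{Step 3: uniqueness and continuity.} Take $\theta=1$ in \eqref{key}, which is allowed because $a\ge\frac12$. With $z_1=z$ we find that any solution in $\K_z$ is the unique minimizer of $E$ on $\K_z$. So $u_z$ is unique, and the equation determines $\ell_z$. With $u_1=u_y$ we find
\[
m(y)\ge\ell_z(y)-(1-a)|y-z|^2,
\]
with equality at $y=z$. Hence $m+(1-a)|\cdot|^2$ is convex, and $\nabla\ell_z+2(1-a)z$ is a subgradient at $z$. In particular, $\ell_z$ is bounded for $z$ in bounded sets.

Let $z_n\to z$. By \eqref{grad} and Lemma \ref{basic} (iii), the compactness argument of Step 2 applies to $(u_{z_n},\ell_{z_n})$. By uniqueness, $\ell_{z_n}\to\ell_z$ and $w_{z_n}\to w_z$ locally uniformly. By convexity the gradients converge locally uniformly too. Finally, a convex function with a continuous selection of subgradients is $C^1$. This gives \eqref{tangent}.
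\end{proof}

\section{Proof of Theorem \ref{th1}}\label{s3}

We set
\begin{equation}\label{Theta}
\Theta_\ep(\xi)=m(\xi/\ep)-c_N .
\end{equation}
To a bound state $v$ we attach the function $u=v(\ep\,\cdot)/|v(\ep\,\cdot)|_2$, which we call its \emph{normalization}. It solves \eqref{ceq} with the constant $\ell=\log|v(\ep\,\cdot)|_2^2$. By \eqref{picone}, $L_v$ is unitarily equivalent to the operator in $L^2(u^2dx)$ given by the form
\begin{equation}\label{q}
q(f,g)=\int(\nabla f\cdot\nabla g-2fg)u^2,\qquad f,g\in X:=H^1(u^2dx).
\end{equation}
Here we use that $C_0^1(\R^N)$ is dense in $X$.

\begin{lemma}\label{inH}
If the normalization $u$ of a bound state satisfies $\int|x|^2u^2<\infty$, then $u\in H$.
\end{lemma}

\begin{proof}
Testing the equation with $\chi_k^2u$ gives
\[
\int\chi_k^2W^+u^2\le C+\int W^-u^2+\int(u^2\log u^2)^+<\infty ,
\]
with $C$ independent of $k$.
\end{proof}

The next lemma is the linear counterpart of Lemma \ref{lsi}. Its proof follows the method of \cite{CFM}.

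\begin{lemma}\label{second}
Let $u=e^{-w}\in\K$ and $Y=\{g\in H^1(u^2dx):\int gu^2=0,\ \int xgu^2=0\}$. Then $\int|\nabla g|^2u^2\ge4a\int g^2u^2$ for all $g\in Y$.
\end{lemma}

\begin{proof}
Let $\mathcal A=-\Delta+2\nabla w\cdot\nabla$. If $f\in L^2(u^2dx)$ is orthogonal to $\mathcal A(C_0^\infty)$, then $\mathcal Af=0$. Hence $\int|\nabla(\chi_kf)|^2u^2=\int|\nabla\chi_k|^2f^2u^2\to0$, and $f$ is constant. So for $g\in Y$ there are $\phi_n\in C_0^\infty$ with $\mathcal A\phi_n\to g$ in $L^2(u^2dx)$. They satisfy $\int\nabla\phi_n\,u^2=\int x\,\mathcal A\phi_n\,u^2\to0$. Bochner's formula and \eqref{poin} give
\[
\int(\mathcal A\phi_n)^2u^2=\int\big(\|D^2\phi_n\|^2+2D^2w\,\nabla\phi_n\cdot\nabla\phi_n\big)u^2\ge4a\int|\nabla\phi_n|^2u^2-o(1).
\]
Since $\int g^2u^2=\lim\int\nabla g\cdot\nabla\phi_n\,u^2$, the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
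(i) If $\nabla m(z)=0$, then $\ell_z\equiv m(z)$ by \eqref{tangent}. So $v(x)=e^{m(z)/2}u_z(x/\ep)$ is a principal bound state, with centre $\ep z$ and with the stated mass. Conversely, let $v$ be principal and $z=\xi(v)/\ep$. By Lemma \ref{inH}, its normalization lies in $\K_z$, and it solves \eqref{ceq} with constant $\ell$. By Proposition \ref{family}, the normalization is $u_z$, $\nabla m(z)=0$ and $\ell=m(z)$. These determine $v$.

(ii) The convexity follows from Proposition \ref{family}, because $(1-a)\ep^{-2}=a^{-1}$. The lower bound is Lemma \ref{basic} (iv). If the integral in the upper bound is finite, then $\pi^{-N/4}e^{-|x-z|^2/2}$ belongs to $\K_z$ for $z=\xi/\ep$, and its energy gives that bound.

To prove convergence, fix $\xi$. Choose a radial convex $P$ with $P(x)\ge|V(\xi+\ep x)|$ for all $x$ and all $\ep\le\frac12$. For $\delta>0$, let $\Lambda_\delta$ and $\phi_\delta$ be the first eigenvalue and the normalized positive eigenfunction of $-\Delta+|x|^2+\delta P$. By Lemma \ref{bl}, $\phi_\delta(\cdot-\xi/\ep)\in\K_{\xi/\ep}$. So \eqref{gibbs} gives
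\[
\Theta_\ep(\xi)\le\Lambda_\delta-N+\int V(\xi+\ep x)\phi_\delta^2 .
\]
The integral tends to $V(\xi)$ as $\ep\to0$, by dominated convergence. Trial functions in $C_0^\infty$ show that $\Lambda_\delta\to N$ as $\delta\to0$. Hence $\Theta_\ep\to V$ pointwise. The functions $\Theta_\ep+2|\xi|^2$ are convex, so the remaining assertions follow from \cite[Theorems 10.8 and 25.7]{Ro}.

(iii) Now $a>\frac12$. Fix $z$, let $\zeta\in\R^N$ be small, and write
\[
(u,\ell)=(u_z,\ell_z),\qquad(u',\ell')=(u_{z+\zeta},\ell_{z+\zeta}),\qquad\mathcal I=\int|\nabla(u'/u)|^2u^2 .
\]
Let $X$, $q$ and $Y$ be defined with this $u$, and fix a norm on affine functions. By \eqref{tangent}, $m(z+\zeta)-m(z)\le\nabla\ell'\cdot\zeta+|\zeta|^2$. Therefore \eqref{key} with $\theta=2a$ gives
\[
\mathcal I\le C\big(|\ell'-\ell|\,|\zeta|+|\zeta|^2\big).
\]
By \eqref{poin} with $g=u'/u$, we have $|u'-u|_2^2\le2\big(1-(\int uu')^2\big)\le2\mathcal I$. Subtracting the two equations, we get
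\begin{equation}\label{diff}
(-\Delta+W-\ell)(u'-u)-\big(u'\log u'^2-u\log u^2\big)=(\ell'-\ell)u' .
\end{equation}
Test \eqref{diff} with $\phi$ and $x_1\phi,\dots,x_N\phi$, where $\phi\in C_0^\infty\setminus\{0\}$ is nonnegative. Since $u'\to u>0$ locally uniformly as $\zeta\to0$, this gives $|\ell'-\ell|\le C|u'-u|_2$. Altogether,
\[
\|u'/u-1\|_X+|\ell'-\ell|\le C|\zeta| .
\]

Let $\zeta\to0$ along a sequence with $\zeta/|\zeta|\to\tau$. Along a subsequence, $(u'/u-1)/|\zeta|\rightharpoonup g_\tau$ in $X$, and $(\ell'-\ell)/|\zeta|$ tends to an affine function $k_\tau$. By Lemma \ref{basic} (i), $(1+|x|)(u'-u)\to0$ in $L^2$. We can thus pass to the limit in \eqref{diff} and in the two constraints, obtaining
\begin{equation}\label{lin}
q(g_\tau,f)=\int k_\tau fu^2\quad(f\in X),\qquad\int g_\tau u^2=0,\qquad2\int xg_\tau u^2=\tau .
\end{equation}
By Lemma \ref{second}, $q$ is positive definite on $Y$. So \eqref{lin} has at most one solution $(g_\tau,k_\tau)$ for each $\tau\in\R^N$, and the solution is linear in $\tau$. It follows that $\nabla m$ is differentiable at $z$, with $D^2m(z)\tau=\nabla k_\tau$.

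Finally, by \eqref{lin}, the decomposition
\[
X=\R1\oplus\{g_\tau:\tau\in\R^N\}\oplus Y
\]
is orthogonal for $q$. The form is negative on the first summand and positive definite on the third. On the second, $q(g_\tau,g_\tau)=\frac12D^2m(z)\tau\cdot\tau$. At a critical point $z$, this gives the index and the nullity of $L_v$.
\end{proof}

\section{Proof of Theorem \ref{th2}}\label{s4}

Let $v$ be a bound state, with normalization $u=e^{-w}$. By \eqref{q}, $\lambda:=\lambda_2(v)+2$ is the best constant in
\begin{equation}\label{gap}
\int|\nabla g|^2u^2\ge\lambda\Big(\int g^2u^2-\Big(\int gu^2\Big)^2\Big),\qquad g\in X .
\end{equation}
If $v$ is principal, then $\lambda\ge2a$ by \eqref{poin}. This is part (i). For part (ii) we assume
\begin{equation}\label{ass}
\lambda>2(1-a)
\end{equation}
and show that $u=u_z$ for some $z$.

By \eqref{gap}, the functions $\min\{|x|,R\}$ have variance at most $1/\lambda$ under $u^2dx$. They are uniformly bounded on $B_1$, so their means are bounded too. Hence $\int|x|^2u^2<\infty$, and $u\in H$ by Lemma \ref{inH}. Condition (V) is invariant under translations, so we may assume that $\int xu^2=0$. By \eqref{grad}, the quantities
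\[
K_z=|u\nabla w_z|_2,\qquad G(z)=\int\nabla w_z\,u^2
\]
are finite, and $K_z$ is locally bounded in $z$. Together with Proposition \ref{family}, this shows that $G$ is continuous.

\begin{lemma}\label{degree}
The field $G$ has a zero.
\end{lemma}

\begin{proof}
Let $y_z$ be the minimum point of $w_z$. It depends continuously on $z$, and $|y_z-z|\le\sqrt N$. It is enough to show that
\begin{equation}\label{sign}
G(z)\cdot y_z<0\quad\text{for large }|z| .
\end{equation}
Indeed, on a large sphere $G$ is then homotopic to $z\mapsto-z$ through nonvanishing fields.

We claim that there is $c_0>0$ with the following property: for every $M\ge1$,
\begin{equation}\label{steep}
|\nabla w_z|\ge c_0K_z\quad\text{in }B_M,\quad\text{if $|z|$ is large enough}.
\end{equation}
For $|z|\ge1$, \eqref{grad} with $\phi=u$ gives $-\ell_z(0)\ge\frac14K_z^2-C_0|z|^2$, with $C_0$ independent of $z$ and $M$. By \eqref{tangent}, $\ell_z\le C_M+|z|^2$ in $B_{2M}$. Hence, for $x\in B_M$,
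\[
-\ell_z(x)=-\tfrac12\ell_z(0)-\tfrac12\ell_z(2x)\ge\tfrac18K_z^2-\tfrac12(C_0+1)|z|^2-C_M .
\]
By \eqref{cvx} and the positivity of $u$, we have $|\nabla w_z|\le C_MK_z$ in $B_M$. Since $|u_z|_2=1$, it follows that $w_z\ge-C_M(1+K_z)$ there. For large $|z|$ we also have
\[
|\nabla w_z(x)|\ge a|x-y_z|\ge|z|/4\quad\text{in }B_M .
\]
In particular, $K_z\to\infty$ as $|z|\to\infty$. Equation \eqref{ceq} and $\Delta w_z\ge0$ give
\[
|\nabla w_z|^2=\Delta w_z+W-\ell_z+2w_z\ge W-\ell_z+2w_z .
\]
Combining these estimates, we obtain, in $B_M$ and for large $|z|$,
\[
(8C_0+9)|\nabla w_z|^2\ge\tfrac18K_z^2-C_M(1+K_z)\ge\tfrac1{16}K_z^2 .
\]
This proves \eqref{steep}.

Follow the line of steepest descent of $w_z$ from $0$ until it leaves $B_M$. By \eqref{steep}, this gives $w_z(0)-w_z(y_z)\ge c_0MK_z$. Put $\sigma=(\int|x|^2u^2)^{1/2}$. By convexity and Jensen's inequality,
\begin{align*}
-G(z)\cdot y_z&=\int(x-y_z)\cdot\nabla w_z\,u^2-\int x\cdot\nabla w_z\,u^2\\
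&\ge w_z(0)-w_z(y_z)-\sigma K_z\ \ge\ (c_0M-\sigma)K_z .
\end{align*}
Choosing $M>\sigma/c_0$ proves \eqref{sign}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2} (ii)]
Choose $z$ with $G(z)=0$, and put $h=w_z-w$ and $p=\nabla h$. Since $\int\nabla w\,u^2=-\int u\nabla u=0$, we have
\begin{equation}\label{mean}
\int|p|^2u^2<\infty,\qquad\int p\,u^2=0 .
\end{equation}
When we subtract the equations for $w_z$ and $w$, the potential cancels:
\[
\Delta h=|\nabla w_z|^2-|\nabla w|^2-2h+\ell_z-\ell ,
\]
where $\ell$ is constant. The right side is in $C^{1,\alpha}_{loc}$, so $h\in C^3$. Differentiating, and writing $b=\nabla\ell_z$, we find
\[
-\Delta p+2(\nabla w\cdot\nabla)p=2(I-D^2w_z)p-b .
\]
Multiply by $\chi_k^2p\,u^2$ and integrate. Since $D^2w_z\ge aI$,
\[
\int\|D(\chi_kp)\|^2u^2\le2(1-a)\int\chi_k^2|p|^2u^2+\int|\nabla\chi_k|^2|p|^2u^2-b\cdot\int\chi_k^2p\,u^2 .
\]
We apply \eqref{gap} to each component of $\chi_kp$ and let $k\to\infty$. By \eqref{mean},
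\[
\lambda\int|p|^2u^2\le2(1-a)\int|p|^2u^2 .
\]
Under \eqref{ass} this forces $p=0$. Then $u=u_z$, and $v$ is principal. So a non-principal bound state has $\lambda_2(v)\le-2a=-1-\sqrt{1-4\ep^2}$.
\end{proof}

The following corollary applies to the families constructed in \cite[Theorems 1 and 2]{ZZ}.

\begin{corollary}\label{peak}
Assume (V). Let $\ep_n\to0$ and $x_n\to x_0$, and let $v_n$ be a bound state for $\ep=\ep_n$. Suppose that the functions $U_n=v_n(x_n+\ep_n\,\cdot)$ converge in $H^1$ to $\exp\{(N+V(x_0)-|x|^2)/2\}$, and that $U_n\le Ce^{-c|x|^2}$ for some $C,c>0$. Then $v_n$ is principal for large $n$.
\end{corollary}

\begin{proof}
By elliptic estimates, $U_n$ converges locally uniformly. Hence the potentials $V(x_n+\ep_nx)-\log U_n^2-2$ converge locally uniformly to $|x|^2-N-2$. For large $n$ they are bounded below by $c|x|^2-C'$. By the min--max principle, $\lambda_2(v_n)$ tends to the second eigenvalue of $-\Delta+|x|^2-N-2$, which is $0$. Now apply Theorem \ref{th2} (ii).
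\end{proof}

\section{Proofs of Theorems \ref{th3} and \ref{th4}}\label{s5}

\begin{proof}[Proof of Theorem \ref{th3}]
By Theorem \ref{th1} (i), we have to study the critical points of $\Theta_\ep$.

(i) We first check that $\Theta_\ep$ has the same limit at infinity as $V$. For the limits $\pm\infty$ this follows from the two bounds in Theorem \ref{th1} (ii). If the limit is finite, then $V$ is bounded. In that case we use the same upper bound, and Lemma \ref{basic} (i) and (iv) for the lower bound. Hence $\Theta_\ep$ attains its maximum or its minimum.

(ii) Here $|W|\le C(1+|x|^2)$, so $H$ is invariant under translations. The trial function $u_z(\cdot-\zeta)$ gives
\begin{equation}\label{transl}
m(z+\zeta)\le m(z)+\int\big(W(x+\zeta)-W(x)\big)u_z^2 .
\end{equation}
Adding this inequality for $\zeta$ and $-\zeta$ shows that $m$ is strictly concave. So the critical point found in (i) is the only one.

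(iii) The function $\Theta_\ep$ is $C^1$ and $\mathbb Z^N$-periodic, and the torus has Lusternik--Schnirelmann category $N+1$.

(iv) Again \eqref{transl} holds, with equality at $\zeta=0$. Hence $\nabla m(z)=\int\nabla W\,u_z^2$. By Lemma \ref{basic} (i),
\[
|\nabla\Theta_\ep-\nabla V|\le M\sqrt N\ep\quad\text{in }\R^N .
\]
Therefore $\deg(\nabla\Theta_\ep,\Omega,0)=\deg(\nabla V,\Omega,0)\ne0$.

(v) Let $u$ minimize $E$ on $\mathcal S=\{u\in H:|u|_2=1\}$. We may take $u\ge0$. It solves \eqref{ceq} with constant $\ell$, it is $C^2$ by elliptic regularity, and it is positive by the maximum principle of \cite{Va}. Comparing it with the normalized functions $(1+tg)u$, where $g\in C_0^1$, and letting $t\to0$, we obtain \eqref{gap} with $\lambda=2$. By Theorem \ref{th2}, $u\in\K$.

For $\delta>0$, the functional $E(u)+\delta\int|x|^2u^2$ attains its infimum on $\mathcal S$, by \eqref{elsi} and the compact embedding. The corresponding potential still satisfies (V), and it defines the same $H$ and $\K$. So a minimizer lies in $\K$, and this infimum is at least $\inf m$. Letting $\delta\to0$, we get
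\[
\inf_{\mathcal S}E=\inf_{\R^N}m .
\]
Hence the positive minimizers of $E$ on $\mathcal S$ are exactly the functions $u_z$ with $m(z)=\inf m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Suppose that $v$ is a positive solution. Write $v(\ep x)=e^{-w(x)}$ and $W(x)=V(\ep x)$. Fix a unit vector $\nu$ and $\phi\in C_0^\infty(B_1)$ with $|\phi|_2=1$. Put
\[
\phi_r=\phi(\cdot-r\nu),\qquad F(r)=\int w\phi_r^2 .
\]
Then $F'(r)=\nu\cdot\int\phi_r(\nabla\phi_r+\phi_r\nabla w)$. By the Cauchy--Schwarz inequality, \eqref{picone} and the hypothesis on $V$, there is $\kappa>\frac14$ such that
\[
F'(r)^2\le\int|\nabla\phi_r|^2+(W+2w)\phi_r^2\le2F(r)-\kappa r^2\quad\text{for large }r .
\]
Thus $f(r)=F(r)/r^2$ satisfies $2f\ge\kappa$ and
\[
rf'\le\sqrt{2f-\kappa}-2f\le\tfrac14-\kappa<0 .
\]
This forces $f(r)\to-\infty$, a contradiction. The last assertion of the theorem follows from the first and Theorem \ref{th3} (i).
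\end{proof}

\end{document}
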